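\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathsf X}
\newcommand{\Y}{\mathsf Y}
\newcommand{\di}{\mathsf d}
\newcommand{\m}{\mathfrak m}
\newcommand{\de}{\,\mathrm d}
\newcommand{\cd}{\mathsf{CD}}
\newcommand{\RCD}{\mathsf{RCD}}
\newcommand{\MCP}{\mathsf{MCP}}
\newcommand{\Leb}{\mathcal L^k}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\lip}{lip}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator*{\osc}{osc}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

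\title{\textbf{On the rectifiability of $\cd(K,N)$ spaces without unique tangents}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We prove that a $\cd(K,N)$ space with pointwise Ahlfors regular measure is rectifiable, provided that at almost every point the unit sphere of the Cheeger norm has at least one point of positive and finite curvature. Uniqueness of tangents becomes a conclusion. The dimension is arbitrary, and no smoothness, strict convexity, uniformity or non-branching is required. The main step needs no density assumption: at almost every such point, every tangent cone is bi-Lipschitz equivalent to an $\RCD(0,N)$ space.
\end{abstract}

\tableofcontents

\section{Introduction}

The curvature-dimension condition $\cd(K,N)$ of Lott--Villani and Sturm \cite{LV,Sturm} encodes a lower Ricci bound and an upper dimension bound in a convexity property of the entropy along Wasserstein geodesics. It is stable under measured Gromov--Hausdorff convergence, and it allows Finsler geometries, including all finite-dimensional normed spaces. One of the main open problems of the theory is whether every $\cd(K,N)$ space is rectifiable. As in \cite{MMR}, we call $(\X,\di,\m)$ \emph{$(\m,k)$-rectifiable} if countably many Lipschitz images of Borel subsets of $\R^k$ cover $\m$-almost all of $\X$, and their union has positive $\mathcal H^k$-measure.

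For $\RCD(K,N)$ spaces the answer is positive. Gigli, Mondino and Rajala \cite{GMR} found a Euclidean tangent at almost every point, and Mondino and Naber \cite{MN} proved rectifiability. Both results rest on Gigli's splitting theorem \cite{Gigli}, which already fails for normed spaces.

Outside that class, Magnabosco, Mondino and Rossi \cite{MMR} proved rectifiability under three hypotheses: tangents are almost everywhere unique, the measure is pointwise Ahlfors regular, and the dimension is less than $5$. Magnabosco and Rossi \cite{MR} removed the third by showing that no non-commutative sub-Finsler Carnot group satisfies the $\cd$ condition. Li \cite{Li} removed the first in the non-collapsed case, even for $\MCP(K,N)$ spaces. His argument uses that the dimension equals the exponent $N$ in the Bishop--Gromov inequality. In lower dimension, uniqueness of tangents has remained a hypothesis. It is hard to check, and where it has been verified the proof uses Busemann-type curvature conditions \cite{FT,HY}.

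In this paper we replace uniqueness of tangents by a weak condition on the norm that every $\cd(K,N)$ space carries on its Cheeger cotangent spaces $T^*_x\X$.

\begin{definition}\label{def:curved}
A norm $H$ on $\R^n$ is \emph{curved} if there are $\xi,v\in\R^n$ and a positive definite quadratic form $F$ such that
\begin{equation}\label{eq:curved}
H(\xi+a)^2=1+2\,v\cdot a+F(a)+o(|a|^2)\qquad\text{as }a\to0 .
\end{equation}
\end{definition}

Only one direction $\xi$ is involved. A norm is curved if and only if its dual is. Every norm of class $C^2$ away from the origin is curved, as one sees at a point of its unit sphere of maximal Euclidean length. So are the $\ell^p$ norms with $1<p<\infty$. By Alexandrov's theorem, so is every norm whose Gauss curvature measure is not purely singular.

Our first main result (Theorem \ref{thm:rect}) is the following.

\begin{theorem}\label{thm:A}
Let $K\in\R$, $N\in(1,\infty)$, and let $(\X,\di,\m)$ be a $\cd(K,N)$ space. Suppose that:
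\begin{itemize}
\item[i)] the norm of $T_x^*\X$ is curved for $\m$-a.e.\ $x$;
\item[ii)] for some $k>0$ and $\m$-a.e.\ $x$,
\begin{equation}\label{eq:density}
0<\liminf_{r\to0}\frac{\m(B(x,r))}{r^k}\le\limsup_{r\to0}\frac{\m(B(x,r))}{r^k}<\infty .
\end{equation}
\end{itemize}
Then:
\begin{itemize}
\item $k$ is an integer;
\item $(\X,\di,\m)$ is $(\m,k)$-rectifiable;
\item at $\m$-a.e.\ point the tangent is unique, and it is a $k$-dimensional normed space with a Lebesgue measure.
\end{itemize}
\end{theorem}

Hypothesis ii) is the one used in \cite{MMR,MR}. Hypothesis i) is purely pointwise: the direction $\xi$, the form $F$ and the rate in \eqref{eq:curved} may depend on $x$ in any way, and the rest of the unit sphere may have faces and corners.

Our second main result (Theorem \ref{thm:RCD}) needs no assumption on the measure.

\begin{theorem}\label{thm:B}
Let $(\X,\di,\m)$ be a $\cd(K,N)$ space. For $\m$-a.e.\ $x$ at which the norm of $T_x^*\X$ is curved:
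\begin{itemize}
\item every tangent at $x$ carries a bi-Lipschitz equivalent distance that makes it, with the same measure, an $\RCD(0,N)$ space;
\item every tangent at $x$ is rectifiable;
\item some tangent at $x$ is a finite-dimensional normed space with a Lebesgue measure.
\end{itemize}
\end{theorem}

Thus the structure theory of $\RCD$ spaces applies to the tangents, although they need not be infinitesimally Hilbertian. The last item extends the theorem of \cite{GMR}. The Heisenberg group, whose cotangent norm is Euclidean, shows that both theorems fail if $\cd$ is replaced by $\MCP$.

We do not settle the general problem. Theorem \ref{thm:A} keeps the density hypothesis. Neither theorem applies to norms with no point of positive curvature, such as polyhedral norms in dimension at least $2$.

\paragraph{Strategy of the proofs.}
On a smooth Finsler manifold with non-negative Ricci curvature, Ohta \cite{Ohta} showed that a line splits the Riemannian metric obtained by differentiating the norm twice along the gradient of the Busemann function. Theorem \ref{thm:B} is a non-smooth relative of this fact.

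Let $\Y$ be a tangent and let $f$ be the blow-up of the chart in the direction $\xi$. The cotangent spaces of $\Y$ may have larger dimension than those of $\X$, and this is the main difficulty. By a homogenization argument, we show that the expansion \eqref{eq:curved} is inherited in all the new directions. This gives a Dirichlet form on $\Y$. We then follow the outline of \cite{Gigli}: the gradient flow of $f$ preserves the measure, and then the Dirichlet form. No Bochner inequality is available, so the second step uses a transport problem with entropy-penalized endpoints. Finally, we transport measures for a long time in the direction of the flow and pull them back. The rescaled cost converges to the squared intrinsic distance of the form, which therefore satisfies $\cd(0,N)$.

For Theorem \ref{thm:A} we start from a normed tangent and approximate its coordinates in two ways: by $1$-Lipschitz functions, and by almost minimizers of the Dirichlet form. By the splitting theorem, the second family remains a coarse chart at smaller scales until it degenerates. A stopping time and a degree argument, in the spirit of David \cite{David} and Bate \cite{Bate}, show that the first family keeps its Jacobian on average. If the tangent maximizes the sum of a Jacobian and an energy, the two families must agree, so neither degenerates. Hence the charts of $\X$ have dimension $k$, and a theorem of Bate and Li \cite{BL} concludes the proof.

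\paragraph{Structure of the paper.}
Section \ref{sec:prelim} collects the facts we use. Theorem \ref{thm:B} is proved in Section \ref{sec:tangents}, and Theorem \ref{thm:A} in Section \ref{sec:rect}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Synthetic curvature-dimension bounds}

Metric measure spaces are complete and separable, have more than one point, and carry a locally finite measure of full support. For a finite measure $\mu=\rho\m+\mu^s$ put $S_p(\mu):=\int\rho^{1-1/p}\de\m$. Put $\Ent(\mu):=\int\rho\log\rho\de\m$ if $\mu^s=0$, and $+\infty$ otherwise. We use Sturm's definition of $\cd(K,N)$, as in \cite{MMR}. Such a space is $\RCD(K,N)$ if $W^{1,2}$ is a Hilbert space. Convergence of spaces is always pointed measured Gromov--Hausdorff convergence. We need the following facts \cite{Sturm,Villani,GMS}.

\begin{itemize}
\item[(C1)] A $\cd(K,N)$ space is proper, geodesic and locally doubling, and its spheres are negligible. It supports a local $(1,1)$-Poincar\'e inequality with dilation $2$ \cite{Rajala}. Normalized $\cd(-1,N)$ spaces form a precompact class, and the conditions $\cd(K,N)$ and $\RCD(K,N)$ pass to limits.
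\item[(C2)] In a $\cd(0,N)$ space, $\m(B(o,r))=O(r^N)$ as $r\to\infty$. Any absolutely continuous $\mu_0,\mu_1\in\mathcal P_2$ are joined by an optimal geodesic plan, with marginals $\mu_t\ll\m$, such that
\begin{equation}\label{eq:CD}
S_p(\mu_t)\ge(1-t)S_p(\mu_0)+tS_p(\mu_1)\qquad\text{for all }p\ge N .
\end{equation}
Measures of finite entropy are joined by a plan with $\Ent(\mu_t)\le(1-t)\Ent(\mu_0)+t\Ent(\mu_1)$. For bounded supports, the plan in \eqref{eq:CD} has this property.
\end{itemize}
For $p=N+4$, inequality \eqref{eq:CD} holds along some optimal plan for every $\mu_1\in\mathcal P_2$. Indeed, approximate $\mu_1$ by absolutely continuous measures that dominate its absolutely continuous part, and use the upper semicontinuity of $S_p$ on $\mathcal P_2$.
\begin{itemize}
\item[(C3)] An $\RCD(0,N)$ space that contains a line splits isometrically along it \cite{Gigli}.
\item[(C4)] Up to a null set, an $\RCD(K,N)$ space is a countable union of bi-Lipschitz images of subsets of Euclidean spaces. On each of them $\m$ is absolutely continuous with respect to the corresponding Hausdorff measure \cite{MN,KM}.
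\end{itemize}
In a locally doubling space covered as in (C4), the tangent at almost every point is unique and is a normed space with a Lebesgue measure. The blow-ups there of a given Lipschitz map to $\R^k$ are linear. This follows from Kirchheim's theorem \cite{Kirchheim} and Lebesgue differentiation.

\subsection{Differentiable structure}

Write $\Lip u$ for the Lipschitz constant of $u$, and $\lip u(x):=\limsup_{y\to x}|u(y)-u(x)|/\di(x,y)$. By Cheeger's theory \cite{Cheeger,HKST}, a $\cd(K,N)$ space is covered, up to a null set, by countably many \emph{charts} $(A,\phi)$. Here $\phi\colon\X\to\R^n$ is Lipschitz, and for every Lipschitz $u$ and a.e.\ $x\in A$ there is a unique $\nabla u(x)\in\R^n$ with $\lip(u-\nabla u(x)\cdot\phi)(x)=0$. The cotangent space $T_x^*\X$ is $\R^n$ with the norm $H_x(a):=\lip(a\cdot\phi)(x)$. When the chart is irrelevant we write $du$ for the differential and $|\cdot|$ for the norm and its dual.

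\begin{itemize}
\item[(D1)] For locally Lipschitz $u$, the functions $\lip u$ and $|du|$, the descending slope and the minimal weak upper gradient agree a.e. The space $W^{1,2}$ is reflexive, compactly supported Lipschitz functions are dense in it, $d$ extends to it, and Rellich's theorem holds.
\item[(D2)] A locally Sobolev function with $|du|\le L$ a.e.\ has an $L$-Lipschitz representative \cite[Sec.\ 4.1.3]{Gigli}.
\item[(D3)] At a.e.\ $x\in A$, every blow-up of $\phi$ is a submetry onto $(\R^n,H_x^*)$, that is, it maps closed balls onto closed balls of the same radius \cite{CKS}. In particular the blow-up $\ell$ of $a\cdot\phi$ satisfies $\lip\ell\equiv\Lip\ell=H_x(a)$.
\end{itemize}
A \emph{velocity} of a geodesic $\gamma$ starting at $x\in A$ is a limit point $W$ of $(\phi(\gamma_t)-\phi(x))/t$ as $t\downarrow0$. Its norm is at most the speed of $\gamma$. Along the corresponding times, $(u(\gamma_t)-u(x))/t\to\la du,W\ra$ whenever $u$ is differentiable at $x$.

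Let $\X_j\to\Y$. An \emph{approximation} of a Lipschitz function $u$ on $\Y$ is a sequence of functions $u_j$ on $\X_j$, with bounded Lipschitz constants, converging locally uniformly to $u$. It is \emph{tight} if $\Lip u_j\le\Lip u$. Tight approximations exist by McShane's theorem. Given a ball $B\subset\Y$, we write $B_j\subset\X_j$ for balls of the same radius with converging centres.

\begin{lemma}\label{lem:lsc}
Let $\X_j\to\Y$ be $\cd(-1,N)$ spaces, and let $\lip u\equiv\Lip u=L$. Every approximation of $u$ satisfies $\liminf_j\fint_{B_j}\lip u_j\de\m\ge L$ for every ball $B$.
\end{lemma}

\begin{proof}
Assume $L>0$ and let $e_j$ be a tight approximation. Let $\chi_j$ approximate a Lipschitz cut-off $\chi$, with values in $[0,1]$ and supports in $B_j$. Denote by $\hat h$ the truncation of a function $h$ between $\pm L(R-\di(o,\cdot))^+$, where $R$ is so large that $\hat e_j=e_j$ on $B_j$. Then $|d\hat u|=L$ a.e.\ on $B(o,R)$. For $0<t<1$ the functions $\hat e_j+t\chi_j(u_j-e_j)$ converge to $\hat u$ and vanish outside $B(o_j,R)$. Their slopes are at most $L+t\chi_j(\lip u_j-L)+o(1)$. Cheeger energies are lower semicontinuous along the sequence \cite[Thm.\ 6.8]{GMS}, so
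\[
2tL\liminf_j\int\chi_j(\lip u_j-L)\de\m+O(t^2)\ge0 .
\]
Divide by $t$, let $t\to0$, and let $\chi$ increase to $1_B$.
\end{proof}

\section{Tangents of $\cd(K,N)$ spaces with curved norms}\label{sec:tangents}

\subsection{Models}

Fix a $\cd(K,N)$ space $\X$ and a chart $(A,\phi)$ of dimension $n$. By (D3) and compactness, at a.e.\ $x\in A$ the map $\phi$ is a submetry onto $(\R^n,H_x^*)$ at scale $r$ up to an additive error $o(r)$. By the theorems of Lusin and Egorov, $A$ is covered up to a null set by countably many compact sets $E$ on which this $o(r)$ is uniform and $x\mapsto H_x$ is continuous. Fix such a set $E$ and a density point $x_0\in E$ at which $H:=H_{x_0}$ is curved. Let $\xi,v,F$ be as in \eqref{eq:curved}.

\begin{definition}
A \emph{model} is a limit $(\Y,\di,\m,o)$ of spaces $\X_j=(\X,\di/r_j,c_j\m,x_j)$, together with the limit, again called $\phi$, of $\phi_j:=(\phi-\phi(x_j))/r_j$. We require that $x_j\to x_0$, $r_j\to0$ and
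\[
\m(B(x_j,Rr_j)\setminus E)=o\big(\m(B(x_j,r_j))\big)\qquad\text{for every }R>0.
\]
We put $f:=\xi\cdot\phi$ and $f_j:=\xi\cdot\phi_j$.
\end{definition}

Models are $\cd(0,N)$ spaces, and every tangent at $x_0$ is a model. By a diagonal argument, rescalings and tangents of models, at any base point, are models. In a model $\phi$ is a submetry onto $(\R^n,H^*)$. Hence $f$ is $1$-Lipschitz, and every point lies on a line along which $f$ grows at unit rate.

For a Lipschitz function $u$ on $\X_j$, the gradient $\nabla u$ is taken on $E$ with respect to $\phi_j$, and is set to $0$ outside $E$. Along any approximation, the $L^1(B_j)$ norm of $\lip u_j-H(\nabla u_j)$ tends to $0$. Below, $C$ denotes a constant and $\omega$ a modulus of continuity. Both may change from line to line and are the same for all models.

\subsection{Second-order expansion of the norm}

\begin{prop}\label{prop:hom}
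Let $\Y$ be a model. Let $\mathcal V\ni f$ be a vector space of functions such that $\lip\ell\equiv\Lip\ell=:|\ell|$ for every $\ell\in\mathcal V$. There are a linear form $\beta$ and a quadratic form $\bar F$ on $\mathcal V$ such that $\bar D(\ell):=\frac12(|f+\ell|^2-1)-\beta(\ell)$ satisfies
\begin{equation}\label{eq:hom}
C^{-1}|\ell|^2\le\bar D(\ell)\le C|\ell|^2,\qquad|2\bar D(\ell)-\bar F(\ell)|\le\omega(|\ell|)|\ell|^2 .
\end{equation}
Moreover, for every ball $B$, every $\sigma>0$ and every $\ell$ with $|\ell|\le1$:
\begin{itemize}
\item[i)] every approximation of $\ell$ satisfies $\liminf_j\fint_{B_j}F(\nabla\ell_j)\ge\bar F(\ell)$;
\item[ii)] along a subsequence, some approximation has $\Lip\ell_j\le C(\sigma)$ and $\fint_{B_j}F(\nabla\ell_j)\le\bar F(\ell)+\sigma$;
\item[iii)] if $T\ge T(\sigma)$ and $g_j$ is a tight approximation of $f+\ell/T$, then $u_j:=T(g_j-f_j)$ satisfies $\limsup_j\fint_{B_j}F(\nabla u_j)\le\bar F(\ell)+\sigma$.
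\end{itemize}
\end{prop}

\begin{proof}
Write $[\,\cdot\,]$ for the limit of averages over $B_j$ along a fixed free ultrafilter. The function $D_0(a):=\frac12(H(\xi+a)^2-1)-v\cdot a$ is convex, has quadratic growth and equals $\frac12F(a)+o(|a|^2)$. It is therefore comparable to $|a|^2$ on all of $\R^n$.

If $w_j$ approximates $0$, Lemma \ref{lem:lsc} gives $[H(\xi+t\nabla w_j)]\ge1$ for all real $t$, so $[v\cdot\nabla w_j]=0$. Hence $\beta(\ell):=[v\cdot\nabla\ell_j]$ is independent of the approximation, and it is linear. The same lemma gives $|f+\ell|^2\le[H(\xi+\nabla\ell_j)^2]$, with equality when $f_j+\ell_j$ is tight. Thus
\[
\bar D(\ell)=\min\,[D_0(\nabla\ell_j)],\qquad\text{and we set}\qquad\bar F(\ell):=\inf\,[F(\nabla\ell_j)],
\]
both over all approximations of $\ell$. Approximations can be added, so $\bar F$ is a quadratic form. Both $\bar D$ and $\bar F$ are comparable to $\inf[H(\nabla\ell_j)^2]=|\ell|^2$.

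To compare them we use Lipschitz truncation, as in \cite{AF}. Let $|\ell|=1$, let $[|\nabla\ell_j|^2]\le C$, and let $e_j$ be tight. Choose $\delta_j\to0$ with $|\ell_j-e_j|<\delta_j$ on $2B_j$. Let $\mathcal M_j$ be the maximal function of $\lip\ell_j$ over radii at most $C\delta_j$. Then $[\mathcal M_j^2]\le C$. So, given $\eps>0$, there is a dyadic $M\in[2,2^{C/\eps}]$ such that $Z_j:=\{\mathcal M_j>M\}$ has $M^2[1_{Z_j}]\le\eps$. On $B_j\setminus Z_j$ the function $\ell_j$ is $CM$-Lipschitz. This follows from the Poincar\'e inequality at distances below $\delta_j$, and from comparison with $e_j$ at larger distances. Extend it from this set, and truncate the extension between $e_j\pm\delta_j$. We obtain a $CM$-Lipschitz approximation of $\ell$ that equals $\ell_j$ on $B_j\setminus Z_j$.

For $t\le t(\eps)$, the functions $2t^{-2}D_0(ta)$ and $F(a)$ differ by at most $\eps$ on $\{|a|\le C2^{C/\eps}\}$. Truncating a near-minimizer for $\bar F(\ell)$ gives ii) and
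\[
2t^{-2}\bar D(t\ell)\le\bar F(\ell)+C\eps .
\]
Truncating any minimizer $t\ell_j$ for $\bar D(t\ell)$ gives
\[
\bar F(\ell)\le[F(\nabla\ell_j)1_{Z_j^c}]+C\eps\le[2t^{-2}D_0(t\nabla\ell_j)1_{Z_j^c}]+C\eps .
\]
These two inequalities prove \eqref{eq:hom}. They also show that $[|\nabla\ell_j|^21_{Z_j}]\le C\eps$, so $[F(\nabla\ell_j)]\le\bar F(\ell)+C\eps$. This is iii) along the ultrafilter. By \eqref{eq:hom}, $\bar F$ is determined by $|\cdot|$, so it depends neither on the ball nor on the ultrafilter. Hence i) and iii) hold along the whole sequence.
\end{proof}

Let $\Y$ be a model. At a.e.\ $y\in\Y$, apply the proposition to a tangent at $y$, taking for $\mathcal V$ the blow-ups of the elements of $T_y^*\Y$; this is allowed by (D3). We obtain a vector field $b$ and a field of quadratic forms on $T^*\Y$, again denoted by $F$. The function $D(a):=\frac12(|df+a|^2-1)-\la a,b\ra$ satisfies
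\begin{equation}\label{eq:germ}
C^{-1}|a|^2\le D(a)\le C|a|^2,\qquad|2D(a)-F(a)|\le\omega(|a|)|a|^2 .
\end{equation}
Let $\partial(p)$ be the subdifferential of $\frac12|\cdot|^2$ at $p$, that is, the set of vectors $W$ with $|W|=|p|$ and $\la p,W\ra=|p|^2$. By convexity and \eqref{eq:germ}, every $W\in\partial(df+a)$ satisfies
\begin{equation}\label{eq:W}
\la a,W-b\ra\ge C^{-1}|a|^2,\quad|W-b|\le C|a|,\quad|\la a',W-b\ra-F(a,a')|\le\omega(|a|)|a||a'| .
\end{equation}
Everything is unchanged if $(f,b)$ is replaced by $(-f,-b)$.

\subsection{The gradient flow of $f$}

Fix a model $\Y$. For $T>0$ put
\[
c_T(x,y):=\frac{\di(x,y)^2}{2T}-f(y)+f(x)+\frac T2\ \ge\ \frac{(\di(x,y)-T)^2}{2T}.
\]
We call $(x,y)$ \emph{$T$-aligned} if $c_T(x,y)=0$, that is, if $\di(x,y)=f(y)-f(x)=T$. The costs $c_T$ and $\di^2$ have the same optimal plans. For a.e.\ $x$, every geodesic from $x$ along which $f$ grows at the maximal rate has velocity equal to its speed times $b(x)$.

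\begin{lemma}\label{lem:flow}
We have $\int\la dh,b\ra\de\m=0$ whenever $h$ is locally Lipschitz and $h,|dh|\in L^1$. For each $T>0$ there is a measure-preserving map $\Phi_T$, invertible up to null sets, such that $(x,\Phi_Tx)$ is $T$-aligned for a.e.\ $x$. Every finite measure on $T$-aligned pairs with absolutely continuous marginals is concentrated on the graph of $\Phi_T$.
\end{lemma}

\begin{proof}
Put $p=N+4$ and $S=S_p$. Since $S$ is homogeneous, we do not normalize measures. Consider the functions $g$ defined by
\[
g^{1-p}=h+\delta(1+\di(o,\cdot))^{1-p},
\]
where $\delta>0$ and $h\ge0$ is Lipschitz with compact support. They are Lipschitz, and $\mu_0:=g^{-p}\m$ has finite mass and second moment. Let $\mu_1$ be coupled to $\mu_0$ by a measure on $T$-aligned pairs; such $\mu_1$ exist by measurable selection. Every optimal coupling then has zero cost $c_T$. Young's inequality gives
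\[
S(\mu_t)\le\tfrac1p\int g^{1-p}\de\m+(1-\tfrac1p)\int g\de\mu_t,
\]
with equality at $t=0$. Combining this with \eqref{eq:CD} and letting $t\to0$,
\begin{equation}\label{eq:tangent}
S(\mu_1)-S(\mu_0)\le(1-\tfrac1p)\,T\int\la dg,b\ra\de\mu_0 .
\end{equation}
As $T\to\infty$ we find that the last integral is non-negative, and by symmetry it vanishes. Thus $\int\la d(g^{1-p}),b\ra\de\m=0$. Subtracting the case $h=0$ and using cut-offs proves the first assertion.

Now \eqref{eq:tangent} reads $S(\mu_1)\le S(\mu_0)$. This extends to any measure $\pi$ on $T$-aligned pairs whose first marginal $\rho_0\m$ has bounded density and support. Indeed, choose $g_i$ with $g_i^{-p}\to\rho_0$ in $L^1$ and $S(g_i^{-p}\m)\to S(\rho_0\m)$. Complete $\min\{1,g_i^{-p}/\rho_0\}\pi$ to a measure on aligned pairs with first marginal $g_i^{-p}\m$, and conclude by monotonicity of $S$ and Fatou's lemma.

If both marginals of $\pi$ have bounded densities $\rho_0,\rho_1$ and bounded supports, symmetry gives $S(\mu_0)=S(\mu_1)$. Apply this to $(1+t\zeta)\pi$, with $\zeta$ bounded, and differentiate at $t=0$. We get
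\begin{equation}\label{eq:rho}
\rho_0(x)=\rho_1(y)\qquad\text{for $\pi$-a.e.\ }(x,y).
\end{equation}
Let $\pi_x$ be the disintegration of $\pi$. Applying \eqref{eq:rho} to the restriction of $\pi$ to $\Y\times G$ shows that $\pi_x(G)=1$ for $\pi$-a.e.\ $(x,y)$ with $y\in G$. As $G$ ranges over a countable base, this forces $\pi_x$ to be a Dirac mass. By exhaustion and symmetry, every measure on aligned pairs with absolutely continuous marginals lies on the graph of an injective map. Sums of such measures are of the same kind, so these maps agree with each other.

Finally, let $G$ be bounded with $\m(G)>0$. Couple $\m|_G$ to some measure through $2T$-aligned pairs. By \eqref{eq:CD}, a midpoint has a non-zero absolutely continuous part. Restricting the plan gives a non-zero $\pi$ as above with first marginal concentrated on $G$. So the maps combine into one map $\Phi_T$, whose domain and, by symmetry, range have full measure. It preserves $\m$ by \eqref{eq:rho}.
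\end{proof}

\begin{prop}\label{prop:energy}
The maps $\Phi_T$ have representatives that, with their inverses, form a group $(\Phi_t)_{t\in\R}$ of $C$-bi-Lipschitz homeomorphisms. For every locally Lipschitz $u$,
\begin{equation}\label{eq:inv}
F(d(u\circ\Phi_t))=F(du)\circ\Phi_t\qquad\text{a.e.}
\end{equation}
\end{prop}

\begin{proof}
By scaling we may take $T=1$. Write $\Phi=\Phi_1$ and $c=c_1$. Let $V$ be locally Lipschitz and equal to $4\di(o,\cdot)^2$ plus a constant outside a compact set. For $0<\eps<1$, minimize
\[
\mathcal F_\eps(\pi):=\frac1\eps\int c\de\pi+\Ent(\mu_0)+\Ent(\mu_1)+\int V\de\mu_1
\]
over probability measures $\pi$ on $\Y\times\Y$, with marginals $\mu_i=\rho_i\m$. On sublevel sets the second moments are bounded and each term is lower semicontinuous. So a minimizer exists.

\medskip\noindent\emph{Step 1: optimality conditions.}
Compare $\pi$ with $(1-s)\pi+s\pi'$, where $\pi'$ is a product of normalized restrictions of $\m$ to small sets. We find that $\rho_0,\rho_1>0$ a.e. We also find a constant $\kappa$ such that $\psi_0:=\log\rho_0-\kappa$ and $\psi_1:=\log\rho_1+V$ satisfy
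\begin{equation}\label{eq:dual}
\psi_0(x)+\psi_1(y)+c(x,y)/\eps\ge0
\end{equation}
for $x,y$ outside a null set, with equality $\pi$-a.e. So we may define $\psi_0$ everywhere as the supremum of $-\psi_1(y)-c(\cdot,y)/\eps$ over such $y$.

This function is locally Lipschitz. Suppose that $y$ gives the value $\lambda$ at $x$, and let $l=\di(x,y)$. There is a ball of radius $\frac12$ in $B(x,2)$ on which $\psi_0\ge\lambda+(l/2-C)/\eps$. For $l\ge2$, take its centre at distance $1$ from $x$ on a geodesic to $y$; otherwise take the centre $x$. Since $e^{\psi_0}$ is integrable, $\psi_0$ is locally bounded above, and almost optimal points $y$ stay at locally bounded distance. The same argument applies to $\psi_1$, and \eqref{eq:dual} now holds everywhere.

\medskip\noindent\emph{Step 2: convexity of the entropy.}
Join $\mu_0$ to $\mu_1$ by a plan $\boldsymbol\pi$ as in (C2). Its endpoint coupling also minimizes $\mathcal F_\eps$, so equality holds in \eqref{eq:dual} at $(\gamma_0,\gamma_1)$ for $\boldsymbol\pi$-a.e.\ $\gamma$. Let $l$ be the length of $\gamma$. The function $f+\eps\psi_0+\frac12\di(\cdot,\gamma_1)^2$ has a minimum at $\gamma_0$. Hence $q:=df+\eps\,d\psi_0$ satisfies $|q|\le l$ by (D1), and $\la q,W\ra\ge l^2$ for every velocity $W$ of $\gamma$. That is, $W\in\partial(q)$. Minimality also gives $\psi_0(\gamma_t)-\psi_0(\gamma_0)\ge-tl/\eps$. By Jensen's inequality $\Ent(\mu_t)\ge\int\log\rho_0\de\mu_t$, so Fatou's lemma yields
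\[
\Ent(\mu_1)-\Ent(\mu_0)\ge\int\la d\psi_0,W\ra\de\boldsymbol\pi,
\]
where $W$ is a velocity realizing the lower derivative of $\psi_0\circ\gamma$ at $0$. The reversed geodesics give in the same way
\[
\Ent(\mu_0)-\Ent(\mu_1)\ge\int\la d\psi_1-dV,W'\ra\de\boldsymbol\pi,\qquad W'\in\partial(-df+\eps\,d\psi_1).
\]
By Lemma \ref{lem:flow}, $\int\la d\log\rho_i,b\ra\de\mu_i=0$. Adding the two inequalities,
\[
\int\la d\psi_0,W-b\ra+\la d\psi_1-dV,W'+b\ra\de\boldsymbol\pi\le0 .
\]
Now use \eqref{eq:W}. It first gives $\int|d\psi_0|^2\de\mu_0\le C\int|dV|^2\de\mu_1$. Next fix a small $r>0$, and recall that $F(a)-F(a,dV)\ge-\frac14F(dV)$. Where $\eps|d\psi_1|>r$, the second integrand is at least $-C\eps|dV|^2$, and it is non-negative unless $\eps|dV|>r/C$. Therefore
\begin{equation}\label{eq:fisher}
\int_{\{\eps|d\psi_0|\le r\}}F(d\psi_0)\de\mu_0\le\big(\tfrac14+\omega(r)\big)\int F(dV)\de\mu_1+C\int_{\{\eps|dV|>r/C\}}|dV|^2\de\mu_1 .
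\end{equation}

\medskip\noindent\emph{Step 3: the limit $\eps\to0$.}
By Lemma \ref{lem:flow}, on plans of zero cost the functional is $2\Ent(\mu_0)+\int V\circ\Phi\de\mu_0$. Put $u:=e^{-V/4}$ and $z:=\int u^2\de\m$. The unique minimizer of zero cost has densities $(u\circ\Phi)^2/z$ and $u^2/z$. By lower semicontinuity, the minimizers of $\mathcal F_\eps$ converge to it, and each of the last three terms of $\mathcal F_\eps$ converges. In particular $\rho_1$ converges weakly in $L^1$, and $|dV|^2$ is uniformly integrable with respect to $\mu_1$.

The functions $\sqrt{\rho_0}$ are bounded in $W^{1,2}$, so they converge in $L^2_{\rm loc}$ to the positive function $u\circ\Phi/\sqrt z$. The sets $\{\eps|d\psi_0|>r\}$ have $\mu_0$-measure $O(\eps^2)$, so locally their $\m$-measure tends to $0$. Removing them does not change the weak limit of $d\sqrt{\rho_0}$. Letting $\eps\to0$ and then $r\to0$ in \eqref{eq:fisher}, we obtain $u\circ\Phi\in W^{1,2}$ and
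\[
\mathcal E(u\circ\Phi)\le\mathcal E(u),\qquad\text{where }\mathcal E(u):=\int F(du)\de\m .
\]
This applies to $u=h+\delta e^{-\di(o,\cdot)^2}$, with $h\ge0$ Lipschitz and compactly supported. Letting $\delta\to0$, and using locality and density, it extends to all of $W^{1,2}$. The same holds for $\Phi^{-1}$, so $\Phi$ preserves $\mathcal E$. The identity $\int\chi F(du)\de\m=\mathcal E(u,\chi u)-\frac12\mathcal E(u^2,\chi)$ then gives \eqref{eq:inv}.

Applying \eqref{eq:inv} and (D2) to countably many distance functions shows that $\Phi$ and $\Phi^{-1}$ have $C$-Lipschitz representatives. The group law follows from the uniqueness in Lemma \ref{lem:flow}.
\end{proof}

\subsection{The $\RCD$ distance}

Define
\[
\di_F(x,y):=\sup\{u(y)-u(x):u\text{ locally Lipschitz},\ F(du)\le1\text{ a.e.}\}.
\]
By (D2) and \eqref{eq:germ}, $C^{-1}\di\le\di_F\le C\di$. By \eqref{eq:inv}, each $\Phi_t$ is an isometry of $\di_F$.

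Let $\boldsymbol\pi$ be a boundedly supported plan on geodesics $\gamma\colon[0,T]\to\Y$, with marginals $\mu_t\ll\m$. Let $u$ be Lipschitz and put $u_t:=u\circ\Phi_{-t}$. By the chain rule of \cite[Lem.\ 4.3.4]{AGS}, for a.e.\ $(t,\gamma)$,
\[
\tfrac{\mathrm d}{\mathrm dt}(f+u_t)(\gamma_t)\le-\la du_t,b\ra+\tfrac12|df+du_t|^2+\tfrac12|\dot\gamma|^2 .
\]
Integrating,
\begin{equation}\label{eq:sub}
\int u(\Phi_{-T}\gamma_T)-u(\gamma_0)\de\boldsymbol\pi\le\int_0^T\!\!\int D(du_t)\de\mu_t\de t+\int c_T(\gamma_0,\gamma_T)\de\boldsymbol\pi .
\end{equation}

\begin{lemma}\label{lem:cost}
Let $x,y\in\Y$, $t\in\R$, $T>0$ and $\delta:=\di_F(x,y)$. Then $c:=c_T(\Phi_tx,\Phi_{t+T}y)$ satisfies
\[
C^{-1}\delta^2\le Tc\le C\delta^2,\qquad|2Tc-\delta^2|\le\omega(\delta/T)\,\delta^2 .
\]
\end{lemma}

\begin{proof}
Since $\Phi_t$ is an isometry of $\di_F$, we may take $t=0$. Put $\psi_T(y):=c_T(x,\Phi_Ty)$. Apply \eqref{eq:sub} to $su$, with $F(du)\le1$, and to plans between small balls around $x$ and $\Phi_Ty$. This gives
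\begin{equation}\label{eq:lower}
\psi_T(y)\ge s\delta-T\min\{Cs^2,\tfrac12(1+\omega(s))s^2\}\qquad\text{for all }s>0,
\end{equation}
and both lower bounds follow.

For the upper bounds, let $\Gamma$ be convex and increasing, with $\Gamma(\sqrt{F(a)})\le D(a)$ for all $a$. Distance functions have unit slope, so a direct computation and \eqref{eq:inv} give
\[
-\partial_t\psi_t=D\big(dc_t(x,\cdot)\big)\circ\Phi_t\ge\Gamma\big(\sqrt{F(d\psi_t)}\big)\qquad\text{a.e.}
\]
For $s,t_0,\kappa>0$ put $G_t:=\psi_t+\Gamma(s)t$ and $u:=-\kappa\log\int_{t_0}^\infty e^{-G_t/\kappa}\de t$. Then $du$ is the average of $d\psi_t$ with weight $e^{-G_t/\kappa}$, and the average of $\partial_tG_t$ is non-negative. By Jensen's inequality $\Gamma(\sqrt{F(du)})\le\Gamma(s)$, so $u(y)-u(x)\le s\delta$. Since $\psi_t(x)=0$, letting $\kappa\to0$ and then $t_0\to0$ gives
\begin{equation}\label{eq:upper}
\inf_{t>0}\big(\psi_t(y)+\Gamma(s)t\big)\le s\delta .
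\end{equation}
Note also that $\psi_t(y)$ is non-increasing in $t$.

First take $\Gamma(s)=s^2/C$ and $s=2C\delta/T$. An almost optimal $t$ in \eqref{eq:upper} is at most $T$, so $\psi_T(y)\le2s\delta$. Next, given $\eps>0$, we may take $\Gamma(s)=\frac12(1-\eps)s^2$ for small $s$, continued affinely. For small $s$, compare \eqref{eq:upper} with \eqref{eq:lower} at $(1\pm\sqrt\eps)s$. An almost optimal $t$ must equal $(1+O(\sqrt\eps))\delta/s$, and then $\psi_t(y)\le\frac12(1+O(\sqrt\eps))s\delta$. The choice $s=(1+C\sqrt\eps)\delta/T$ ensures $t\le T$ and gives the sharp upper bound.
\end{proof}

\begin{theorem}\label{thm:RCD}
For every model $\Y$, the space $(\Y,\di_F,\m)$ is $\RCD(0,N)$.
\end{theorem}

\begin{proof}
It suffices to verify $\cd(0,N)$ for probability measures $\nu_0,\nu_1$ with bounded densities and supports. Let $\mathsf W$ be their Wasserstein distance for $\di_F$. Join $\nu_0$ to $(\Phi_T)_\#\nu_1$ by a plan as in (C2), parametrized on $[0,T]$. Replace each geodesic $\gamma$ by the curve $\hat\gamma_t:=\Phi_{-tT}\gamma_{tT}$, $t\in[0,1]$. The laws $\nu_t^T$ of $\hat\gamma_t$ satisfy \eqref{eq:CD} and the entropy inequality, because the flow preserves $\m$.

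The action $Tc_{(t-s)T}(\gamma_{sT},\gamma_{tT})$ is additive over subintervals. By optimality and Lemma \ref{lem:cost}, its mean on $[0,1]$ is at most $\frac12\mathsf W^2+o(1)$ as $T\to\infty$. By the same lemma, the curves $\hat\gamma$ are uniformly H\"older, and their action on $[s,t]$ is $\di_F(\hat\gamma_s,\hat\gamma_t)^2/(2(t-s))+o(1)$. So any limit of their laws is an optimal geodesic plan for $\di_F$. Inequality \eqref{eq:CD} and the entropy bound pass to the limit. Thus $(\Y,\di_F,\m)$ is $\cd(0,N)$.

It remains to show that the $\di_F$-slope of a Lipschitz function $u$ is $\sqrt{F(du)}$ a.e. Applying \eqref{eq:sub} to $su/T$ and optimizing in $s$,
\[
\int u\de(\nu_1-\nu_0)\le\mathsf W\,\limsup_{T\to\infty}\Big(\int_0^1\!\!\int F(du)\de\nu_t^T\de t\Big)^{1/2}.
\]
Let $y$ be a Lebesgue point of $F(du)$ and let $\di_F(y,y')=r$. Take $\nu_0,\nu_1$ uniform on the balls of radius $\eps r$ around $y$ and $y'$. The measures $\nu_t^T$ live in $B(y,Cr)$, and their entropy relative to the normalized measure of this ball is at most $C\log(1/\eps)$. So $\int F(du)\de\nu_t^T\to F(du)(y)$ uniformly as $r\to0$. Letting $\eps\to0$ shows that the slope is at most $\sqrt{F(du)}$.

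Conversely, the condition $F(du)\le L^2$ is stable under maxima and locally uniform limits, so it holds for every function that is $L$-Lipschitz for $\di_F$. The set where the slope of $u$ is less than $L$ is a countable union of sets on which $u$ is $L$-Lipschitz. By McShane's theorem and locality, $F(du)\le L^2$ a.e.\ on it. By (D1), the Cheeger energy of $\di_F$ is therefore $\frac12\mathcal E$, which is quadratic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Almost every point is a density point of one of the sets $E$. If its norm is curved, its tangents are models, and Theorem \ref{thm:RCD} gives the first item. The second follows from (C4), which is invariant under bi-Lipschitz changes of distance. Hence every tangent has a normed tangent. At almost every point, tangents of tangents are tangents \cite[Thm.\ 3.2]{GMR}, which gives the third item.
\end{proof}

\section{Rectifiability of Ahlfors regular $\cd(K,N)$ spaces}\label{sec:rect}

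We keep the setting of Section \ref{sec:tangents}. We now assume in addition that $C^{-1}r^k\le\m(B(x,r))\le Cr^k$ for all $x\in E$ and all small $r$, and we normalize models by $c_j=r_j^{-k}$. Every model is then Ahlfors $k$-regular with uniform constants. By Theorem \ref{thm:RCD} and (C4), $k$ is an integer and every model is $k$-rectifiable. Since $\phi$ maps a model onto $\R^n$, we have $n\le k$. Our goal is to prove that $n=k$.

\subsection{Calibrated functions close to $f$}

\begin{lemma}\label{lem:affine}
Let $(\Y_i,o_i)$ be models such that $(\Y_i,\di_F,\m,o_i)$ converges to a space $\Y_\infty$. Let $T_i\to\infty$ and $M>0$. Let $g_i$ be $L_i$-Lipschitz on $\Y_i$, with $L_i>0$. Suppose that $g_i(\gamma_i(t))=L_i^2t$ along a line $\gamma_i$ of speed $L_i$ with $\gamma_i(0)=o_i$. Suppose also that $u_i:=T_i(g_i-f)$ has mean oscillation at most $MR$ on $B(o_i,R)$ for every $R\ge1$. Then a subsequence of $u_i$ converges locally uniformly, either to $0$ or to a multiple of the real coordinate of an isometric splitting $\Y_\infty=\R\times\Y'$.
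\end{lemma}

\begin{proof}
We drop the index $i$. For all $x,y$ and $s<t$,
\[
(g-f)(y)-(g-f)(x)\le c_{t-s}(x,y)+\tfrac12(t-s)(L^2-1),
\]
with equality for $x=\gamma(s)$ and $y=\gamma(t)$. Since $u(o)=0$, for every $x$ and $t>0$ we get
\begin{equation}\label{eq:sandwich}
c_{tT}(o,\gamma(tT))-c_{tT}(x,\gamma(tT))\le\fr{u(x)}\le c_{tT}(\gamma(-tT),x)-c_{tT}(\gamma(-tT),o),
\end{equation}
where $\fr{u}:=u/T$. Put $\hat\gamma_t:=\Phi_{-tT}\gamma(tT)$ and $R:=\max\di_F(o,\hat\gamma_{\pm t})$. Say that the maximum is attained at $+t$; the other case is symmetric. By Lemma \ref{lem:cost} and \eqref{eq:sandwich}, for a small uniform $\kappa$,
\[
u\ge2R^2/(Ct)\ \text{ on }B(\hat\gamma_t,\kappa R),\qquad u\le R^2/(Ct)\ \text{ on }B(\hat\gamma_{-t},\kappa R).
\]
Both balls fill a definite portion of $B(o,CR)$. The oscillation bound therefore gives $R\le\max\{1,CMt\}$.

So, along a subsequence, $\hat\gamma_t$ converges for every rational $t$. The cost is additive along $\gamma$. By the sharp part of Lemma \ref{lem:cost}, the quantity $\di_\infty(\hat\gamma_s,\hat\gamma_t)^2/(t-s)$ is additive along the limit. The limit is thus a line of constant speed $a\ge0$, or a point if $a=0$. By \eqref{eq:sandwich}, on bounded sets and up to an error tending to $0$, the function $u_i$ lies between
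\[
\frac{a^2t^2-\di_\infty(\cdot,\hat\gamma_t)^2}{2t}\qquad\text{and}\qquad\frac{\di_\infty(\hat\gamma_{-t},\cdot)^2-a^2t^2}{2t}.
\]
The space $\Y_\infty$ is $\RCD(0,N)$ by Theorem \ref{thm:RCD}. By (C3), as $t\to\infty$ both bounds converge to $a$ times the coordinate along the line, or to $0$ if $a=0$.
\end{proof}

Suppose that $k$ such sequences have linearly independent limits. Write $\Y_\infty=\R^l\times\Y'$, where $\Y'$ contains no line. The limits are linear functions on $\R^l$, so $l\ge k$. Ahlfors $k$-regularity then forces
\begin{equation}\label{eq:flat}
\Y_\infty=\R^k,\quad\text{and the $k$ limits form a linear isomorphism.}
\end{equation}

\subsection{An extremal tangent}

A \emph{flat pair} $(\Y,Z)$ consists of a model that is a normed space with a Lebesgue measure and with linear $\phi$, and of a linear map $Z\colon\Y\to\R^k$ with $1$-Lipschitz components. Flat pairs exist, because models are rectifiable. Put
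\[
J(Z):=\frac{\Leb(Z(B))}{\m(B)},\qquad\Psi(Z):=J(Z)+\eta\sum_{l=1}^k\bar F(Z^l),
\]
where $B$ is the unit ball and $\bar F$ is given by Proposition \ref{prop:hom} for the linear functions on $\Y$. Let $J^*$ and $\Psi^*$ be the suprema over all flat pairs. By Ahlfors regularity, $0<J^*<\infty$. We fix $\eta>0$ so small that the second term of $\Psi$ never exceeds $J^*/4$. For maps to $\R^k$ we write $F(\nabla Z):=\sum_lF(\nabla Z^l)$, and similarly for $\bar F$. We denote by $\mathcal N_t(G)$ the closed $t$-neighbourhood of $G\subset\R^k$.

Fix a system of Christ's cubes \cite{Christ} near $x_0$. Each generation is a partition up to a null set, and the generations are nested. Their sizes $\ell(Q)$ decrease by a fixed factor $\vartheta$. A cube $Q$ has diameter less than $\ell(Q)$ and contains a ball of radius $\ell(Q)/C$. For some $\gamma>0$ and all $t\le1$, the points within distance $t\ell(Q)$ of both $Q$ and its complement have measure at most $Ct^\gamma\m(Q)$.

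\begin{lemma}\label{lem:local}
For every $\sigma>0$ there is $\tau\in(0,\sigma)$ with the following property. Let $Q\subset B(x_0,\tau)$ be a cube of size $\ell\le\tau$, and suppose that $\m(B(y,\ell/\tau)\setminus E)\le\tau\m(Q)$ for some $y\in Q$. Let $Z\colon\X\to\R^k$ have $1$-Lipschitz components. Then there is $Z'$ such that $Z'-Z$ is $\tau^{-1}$-Lipschitz, vanishes outside $Q$, is bounded by $\sigma\ell$, and
\begin{equation}\label{eq:local}
\Leb\big(\mathcal N_{\tau\ell}(Z(Q))\big)+\eta\int_QF(\nabla Z')\de\m\le(\Psi^*+\sigma)\m(Q).
\end{equation}
\end{lemma}

\begin{proof}
Otherwise there are counterexamples with $\tau_j\to0$. Rescale them so that $\ell=1$ and pass to a subsequence. The spaces converge to a model $\Y$, the maps $Z_j$ converge to a map $Z$, and the cubes $Q_j$ converge to a compact set $Q$. By the small boundary property, we may assume that $\m(Q_j)\to\m(Q)$ and that a.e.\ $y\in Q$ is the centre of a ball $B$ with $B_j\subset Q_j$ for large $j$.

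At a.e.\ $y$, the tangent of $(\Y,Z)$ is a flat pair. We claim that, for such $y$, all small balls $B=B(y,r)$ and all large $j$, the map $Z_j$ can be modified inside $B_j$ so that
\[
\Leb(Z(\bar B))+\eta\int_{B_j}F(\nabla Z_j')\de\m\le(\Psi^*+\sigma/2)\m(B),
\]
with $\Lip Z_j'\le C(\sigma)$ and $|Z_j'-Z_j|\le\sigma r$. If not, a diagonal sequence of failures, rescaled by $r$, converges to the flat pair. Along a subsequence, Proposition \ref{prop:hom} ii) gives approximations with almost minimal energy. Glue them to $Z_j$ with a cut-off in a thin collar of the ball. The two sequences have the same limit, so the added energy is arbitrarily small. Since $\Psi\le\Psi^*$ for the flat pair, this is a contradiction.

By Vitali's theorem, finitely many disjoint balls of this kind cover all of $Q$ except a set $G$ of arbitrarily small measure. Keep $Z_j$ unchanged outside these balls. We have $\Leb(Z(G))\le C\m(G)$ and $\limsup_j\Leb(\mathcal N_{\tau_j}(Z_j(Q_j)))\le\Leb(Z(Q))$. So the conclusion of the lemma holds for large $j$, a contradiction.
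\end{proof}

\subsection{The dimension of the charts}

\begin{prop}\label{prop:dim}
We have $n=k$.
\end{prop}

\begin{proof}
Suppose that $n<k$. Let $\lambda>0$ and $0<\sigma\ll\lambda$ be small parameters, to be chosen at the end. The constants $C$ depend on neither. Let $\tau$ be given by Lemma \ref{lem:local}, and put $\tau_1:=\tau\sigma/C_1$, where $C_1$ is a large constant fixed in Step 3.

Choose a flat pair $(\Y,Z)$ with $\Psi(Z)\ge\Psi^*-\sigma$. Then $J(Z)\ge J^*/2$, so $Z$ is $C$-bi-Lipschitz. We work in spaces $\X_j$ that converge to $\Y$, and $B_j$ denotes the unit ball $B(x_j,1)$. Let $Z_j$ approximate $Z$ with $1$-Lipschitz components. For a large $T$, fixed in Step 2, let $g_j^l$ be tight approximations of $f+Z^l/T$. Put $L_l:=|f+Z^l/T|$ and
\[
U_j^l:=T(g_j^l-f_j),\qquad l=1,\dots,k .
\]
Then $U_j\to Z$. By Proposition \ref{prop:hom} iii),
\begin{equation}\label{eq:U}
\limsup_j\fint_{B_j}F(\nabla U_j)\le\bar F(Z)+\sigma,\qquad\limsup_j\fint_{2B_j}(\lip U_j)^2\le C .
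\end{equation}

\medskip\noindent\emph{Step 1: good points.}
Given $\delta_j\to0$, call $y\in B_j$ \emph{good} if, for all $r\le1$ and all $l$:
\begin{itemize}
\item[(G1)] $\fint_{B(y,r)}(\lip U_j)^2\le1/\sigma$;
\item[(G2)] $\m(B(y,r)\setminus E)\le\delta_j\m(B(y,r))$;
\item[(G3)] $\max_{\bar B(y,r)}\pm(g_j^l-g_j^l(y))\ge(L_l-\delta_j)r$, for both signs.
\end{itemize}
Good points belong to $E$. We claim that, if $\delta_j\to0$ slowly enough, the other points of $B_j$ have measure at most $C\sigma+o(1)$. For (G1) and (G2) this is the maximal inequality.

For (G3), drop the indices and take the plus sign. Suppose that, along a subsequence, the inequality fails with a fixed $\delta$ in place of $\delta_j$ on sets whose measure does not tend to $0$. The offending radii tend to $0$, because the limit of $g$ is linear. Select disjoint offending balls $B(y,r)$ with total measure bounded below. In each of them replace $g$ by
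\[
\min\{g,\ g(y)-\delta r/4+(L-\delta/2)\di(y,\cdot)\}.
\]
This changes nothing on the boundary sphere, and it makes the slope $L-\delta/2$ on $B(y,\delta r/(8L))$. The new functions are $L$-Lipschitz and have the same limit, which contradicts Lemma \ref{lem:lsc}.

\medskip\noindent\emph{Step 2: $U_j$ is a coarse chart until it degenerates.}
Call $B(y,r)$ \emph{thin} if $\osc_{B(y,r)}w\cdot U_j<\sigma r$ for some unit vector $w\in\R^k$. We claim that the following holds if $T$ is large enough, and then $j$ is large enough. If $y$ is good, $r\le1$ and $B(y,r)$ is not thin, then:
\begin{itemize}
\item[(a)] $\sigma\di(x,x')\le C|U_j(x)-U_j(x')|+\tau_1r$ for all $x,x'\in B(y,2r)$;
\item[(b)] if $x\in B(y,r)$ and $|\zeta-U_j(x)|\le\sigma r/C$, there is $x'\in B(y,2r)$ with $|U_j(x')-\zeta|<\vartheta\tau_1r$.
\end{itemize}
When $r$ is bounded below, (a) and (b) hold for large $j$ and every $y\in B_j$, since $U_j\to Z$.

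If the claim fails, there are $T_i\to\infty$ and, for each $i$, counterexamples with $j\to\infty$ and $r\to0$. Rescale by $r$ around $y$. By (G2), a subsequence converges to a model $\Y_i$. By (G3), the limit of each $g^l$ grows at the maximal rate along a line through the base point. By (G1) and the Poincar\'e inequality, the limit of $U$ has mean oscillation at most $C\sigma^{-1/2}R$ on the ball of radius $R$, for every $R$.

Now let $i\to\infty$ and apply Lemma \ref{lem:affine}. The unit ball is not thin, so the $k$ limits are linearly independent. By \eqref{eq:flat}, the limit space is $\R^k$ and the limit map is linear. Its inverse has norm at most $C/\sigma$. As $\di$ and $\di_F$ are $C$-comparable, (a) and (b) hold for large $i$ and $j$, a contradiction. We fix $T$ accordingly, and large enough for \eqref{eq:U}.

\medskip\noindent\emph{Step 3: stopping time and degree.}
Take the generation of cubes whose size $\ell_0$ in $\X_j$ lies in $(\vartheta\sigma,\sigma]$. Let $\Omega$ be the union of those contained in $B_j$. Then $\Omega$ contains almost all of $B(x_j,1-\sigma)$. Subdivide these cubes repeatedly, and stop at a proper descendant $Q$ when one of the following first happens:
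\begin{itemize}
\item $B(y,\ell(Q))$ is thin for some good $y\in Q$, in which case we call $Q$ \emph{thin};
\item $Q$ contains no good point;
\item $Q$ belongs to a final generation.
\end{itemize}
Since $n<k$, at a.e.\ $x\in E$ there is a unit vector $w$ with $\lip(w\cdot U_j)(x)=0$. So a.e.\ point of $E\cap\Omega$ eventually meets one of the first two conditions. If the final generation is deep enough, the stopping cubes that are not thin have total measure at most $C\sigma+o(1)$.

Every stopping cube satisfies $\ell(Q)^k\le C\m(Q)$, because its parent contains a good point or has size $\ell_0$. Properties (a) and (b) hold at the scale of each of its ancestors in $\Omega$. The sizes of the thin cubes tend to $0$ uniformly, because $U_j\to Z$.

For a point $x$ in a stopping cube, let $\ell(x)$ be the size of that cube, and let $O_x\subset\R^k$ be the open ball of centre $U_j(x)$ and radius $\tau_1\ell(x)$. These balls cover the compact set $\mathcal K:=Z(\bar B(o,1-C\sigma))$. Indeed, given $\zeta\in\mathcal K$, start from a point $x$ with $|U_j(x)-\zeta|<\tau_1\ell_0$. Suppose that $|U_j(x)-\zeta|<\tau_1\ell$, where $\ell$ is the size of some generation. If $\ell(x)\ge\ell$, then $\zeta\in O_x$. Otherwise (b) provides a point with the same property for the next generation. The total displacement is at most $C\sigma$, so these points can be chosen in the stopping cubes of $\Omega$. The process ends by the final generation.

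Next suppose that $O_x\cap O_{x'}\neq\emptyset$ and $\ell(x')\le\ell(x)$. Then $\di(x,x')\le\ell_0$, because $U_j\to Z$. Apply (a) to the smallest ancestor of the cube of $x$ that has size at least $\di(x,x')$. This gives $\di(x,x')\le C\tau_1\ell(x)/\sigma$. We fix $C_1$ so large that this implies $|Z_j(x)-Z_j(x')|\le\tau\ell(x)$.

Take a finite partition of unity $(\chi_x)$ on $\mathcal K$ subordinate to $(O_x)$, and put $\tilde Z:=\sum_x\chi_xZ_j(x)$. Each value of $\tilde Z$ lies in $\mathcal N_{\tau\ell(Q)}(Z_j(Q))$, where $Q$ is the largest stopping cube involved. Moreover $|\tilde Z(\zeta)-\zeta|\le C\sigma$. By Brouwer's theorem, $\tilde Z(\mathcal K)$ contains $Z(B(o,1-C\sigma))$, with a larger $C$. A stopping cube that is not thin has a neighbourhood of its image of measure at most $C\m(Q)$. Therefore, for large $j$,
\begin{equation}\label{eq:degree}
J(Z)\,\m(B_j)\le\sum_{Q\text{ thin}}\Leb\big(\mathcal N_{\tau\ell(Q)}(Z_j(Q))\big)+C\sigma .
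\end{equation}

\medskip\noindent\emph{Step 4: extremality forces the two families to agree.}
By (G2), Lemma \ref{lem:local} applies to every thin cube when $j$ is large; inequality \eqref{eq:local} is invariant under our rescaling. Performing all these modifications gives an approximation $Z_j'$ of $Z$. Sum \eqref{eq:local} over the thin cubes, and use \eqref{eq:degree} and $\Psi^*\le\Psi(Z)+\sigma$. We obtain
\[
\limsup_j\fint_{B_j}F(\nabla Z_j')\le\bar F(Z)+C\sigma .
\]
The sequence $(Z_j'+U_j)/2$ also approximates $Z$. By \eqref{eq:U}, Proposition \ref{prop:hom} i) and the parallelogram identity, $\limsup_j\fint_{B_j}F(\nabla(Z_j'-U_j))\le C\sigma$. Hence
\begin{equation}\label{eq:close}
\limsup_j\int_{B_j}\lip(Z_j'-U_j)\de\m\le C\sqrt\sigma .
\end{equation}

\medskip\noindent\emph{Step 5: thin cubes have small images.}
Let $Q$ be a thin cube, of size $\ell$ and with thin direction $w$. Put $\kappa:=\lambda^{1/\gamma}$, and assume $\sigma\le\kappa$. Cover $Q$ by balls $B'$ of radius $\kappa\ell$, centred at a separated net of $Q$. By (G2), each has measure comparable to $(\kappa\ell)^k$ for large $j$. Hence
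\[
\Leb\big(\mathcal N_{\tau\ell}(Z_j(B'))\big)\le C\m(B')\,\frac{\osc_{B'}w\cdot Z_j+\tau\ell}{\kappa\ell}\le C\m(B').
\]
The balls with $2B'\not\subset Q$ contribute at most $C\lambda\m(Q)$ in total.

Consider the other balls. Since $Z_j$ is $C$-Lipschitz, the oscillation of $w\cdot Z_j$ on $B'$ is at most $\lambda\kappa\ell$ plus $C_\lambda$ times its mean oscillation. Here $C_\lambda$ does not depend on $\sigma$. Recall that $|Z_j'-Z_j|\le\sigma\ell$ on $Q$ and that $\osc_Qw\cdot U_j<\sigma\ell$. So the Poincar\'e inequality gives
\[
\osc_{B'}w\cdot Z_j\le\lambda\kappa\ell+C_\lambda\sigma\ell+C_\lambda\kappa\ell\fint_{2B'}\lip(Z_j'-U_j)\de\m .
\]
The balls $2B'$ have bounded overlap. Summing over them,
\[
\Leb\big(\mathcal N_{\tau\ell}(Z_j(Q))\big)\le(C\lambda+C_\lambda\sigma)\m(Q)+C_\lambda\int_Q\lip(Z_j'-U_j)\de\m .
\]
Insert this in \eqref{eq:degree} and use \eqref{eq:close}. As $j\to\infty$ we get
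\[
J^*/2\le J(Z)\le C\lambda+C_\lambda\sqrt\sigma .
\]
This is false if we choose first $\lambda$ and then $\sigma$ small enough.
\end{proof}

We can now prove Theorem \ref{thm:A}, in a local form.

\begin{theorem}\label{thm:rect}
Let $(\X,\di,\m)$ be a $\cd(K,N)$ space and let $k>0$. Let $G\subset\X$ be a Borel set of positive measure such that, at a.e.\ $x\in G$, the norm of $T_x^*\X$ is curved and \eqref{eq:density} holds. Then $k$ is an integer, $G$ is $(\m,k)$-rectifiable, and $\m|_G\ll\mathcal H^k$. At a.e.\ point of $G$ the tangent of $\X$ is unique, and it is a $k$-dimensional normed space with a Lebesgue measure.
\end{theorem}

\begin{proof}
Let $(A,\phi)$ be a chart with $\m(A\cap G)>0$. Choose a compact set $E\subset A\cap G$ of positive measure as in Section \ref{sec:tangents}, on which \eqref{eq:density} holds uniformly. Choose a density point $x_0\in E$ with curved norm. By Proposition \ref{prop:dim}, the chart has dimension $k$. Thus $G$ is a Lipschitz differentiability space with $k$-dimensional charts and positive and finite $k$-densities. By \cite[Thm.\ 1.2]{BL}, such a space is $k$-rectifiable and its measure is absolutely continuous with respect to $\mathcal H^k$. The statement on tangents follows from the remark after (C4).
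\end{proof}

\begin{remark}
Theorem \ref{thm:rect} also covers spaces that split into strata of different Ahlfors dimensions. The density hypothesis is used only in this section. It makes the dimension of the models constant and the functional $\Psi$ bounded, and it controls the images of the cubes. The curvature of the norm is used only to obtain Proposition \ref{prop:hom}.
\end{remark}

\begin{thebibliography}{99}\footnotesize
\bibitem{AF} E.~Acerbi and N.~Fusco, Semicontinuity problems in the calculus of variations, \emph{Arch. Rational Mech. Anal.} 86 (1984).
\bibitem{AGS} L.~Ambrosio, N.~Gigli and G.~Savar\'e, \emph{Gradient flows in metric spaces and in the space of probability measures}, 2nd ed., Birkh\"auser, 2008.
\bibitem{Bate} D.~Bate, Characterising rectifiable metric spaces using tangent spaces, \emph{Invent. Math.} 230 (2022).
\bibitem{BL} D.~Bate and S.~Li, Characterizations of rectifiable metric measure spaces, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 50 (2017).
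\bibitem{Cheeger} J.~Cheeger, Differentiability of Lipschitz functions on metric measure spaces, \emph{Geom. Funct. Anal.} 9 (1999).
\bibitem{CKS} J.~Cheeger, B.~Kleiner and A.~Schioppa, Infinitesimal structure of differentiability spaces, and metric differentiation, \emph{Anal. Geom. Metr. Spaces} 4 (2016).
\bibitem{Christ} M.~Christ, A $T(b)$ theorem with remarks on analytic capacity and the Cauchy integral, \emph{Colloq. Math.} 60/61 (1990).
\bibitem{David} G.~David, Morceaux de graphes lipschitziens et int\'egrales singuli\`eres sur une surface, \emph{Rev. Mat. Iberoamericana} 4 (1988).
\bibitem{FT} T.~Fujioka and K.~Tashiro, Busemann and MCP, arXiv:2602.05740.
\bibitem{Gigli} N.~Gigli, The splitting theorem in non-smooth context, arXiv:1302.5555.
\bibitem{GMR} N.~Gigli, A.~Mondino and T.~Rajala, Euclidean spaces as weak tangents of infinitesimally Hilbertian metric measure spaces with Ricci curvature bounded below, \emph{J. Reine Angew. Math.} 705 (2015).
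\bibitem{GMS} N.~Gigli, A.~Mondino and G.~Savar\'e, Convergence of pointed non-compact metric measure spaces and stability of Ricci curvature bounds and heat flows, \emph{Proc. Lond. Math. Soc.} 111 (2015).
\bibitem{HY} B.-X.~Han and L.~Yin, Weak quadruple comparison and structure theory beyond Alexandrov geometry, arXiv:2606.22777.
\bibitem{HKST} J.~Heinonen, P.~Koskela, N.~Shanmugalingam and J.~Tyson, \emph{Sobolev spaces on metric measure spaces}, Cambridge University Press, 2015.
\bibitem{KM} M.~Kell and A.~Mondino, On the volume measure of non-smooth spaces with Ricci curvature bounded below, \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci.} 18 (2018).
\bibitem{Kirchheim} B.~Kirchheim, Rectifiable metric spaces: local structure and regularity of the Hausdorff measure, \emph{Proc. Amer. Math. Soc.} 121 (1994).
\bibitem{Li} S.~Li, The measure contraction property and rectifiability, arXiv:2610.39083.
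\bibitem{LV} J.~Lott and C.~Villani, Ricci curvature for metric-measure spaces via optimal transport, \emph{Ann. of Math.} 169 (2009).
\bibitem{MMR} M.~Magnabosco, A.~Mondino and T.~Rossi, On the rectifiability of $\cd(K,N)$ and $\MCP(K,N)$ spaces with unique tangents, arXiv:2505.01151.
\bibitem{MR} M.~Magnabosco and T.~Rossi, Sub-Finsler Carnot groups do not satisfy the curvature-dimension condition, arXiv:2612.07494.
\bibitem{MN} A.~Mondino and A.~Naber, Structure theory of metric measure spaces with lower Ricci curvature bounds, \emph{J. Eur. Math. Soc.} 21 (2019).
\bibitem{Ohta} S.~Ohta, Splitting theorems for Finsler manifolds of nonnegative Ricci curvature, \emph{J. Reine Angew. Math.} 700 (2015).
\bibitem{Rajala} T.~Rajala, Local Poincar\'e inequalities from stable curvature conditions on metric spaces, \emph{Calc. Var. Partial Differential Equations} 44 (2012).
\bibitem{Sturm} K.-T.~Sturm, On the geometry of metric measure spaces I, II, \emph{Acta Math.} 196 (2006).
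\bibitem{Villani} C.~Villani, \emph{Optimal transport: old and new}, Springer, 2009.
\end{thebibliography}

\end{document}
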